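\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\lift}[1]{\langle #1\rangle}

\begin{document}
\title[Automorphism groups of Steiner systems]{Automorphism groups of Steiner systems\\ of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $2\le t<k$ and $k\ge\lfloor (t+1)^2/4\rfloor$, then every finite group is the full automorphism group of a Steiner system $S(t,k,v)$ for all large $v$ in an arithmetic progression depending only on $t$ and $k$. When $(t!)^2$ divides $k-t$, every large admissible $v$ occurs. Under the same conditions, every partial Steiner system embeds in a Steiner system having the same automorphism group. Some restriction on $k$, and in general some further restriction on $v$, is unavoidable.
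\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mendelsohn \cite{Me}, every finite group is the automorphism group of a Steiner triple system, and also of a Steiner quadruple system. Doyen and Kantor \cite{DK} showed that the triple system can have any large admissible order, and Babai \cite[Conjecture~2.8]{Ba} conjectured that Steiner $2$-designs of any given block size realize all finite groups. Since Steiner systems of every strength are now known to exist \cite{Ke1}, the same question can be asked about all of them.

Let $2\le t<k$. A \emph{Steiner system} $S(t,k,v)$ consists of $v$ points and a set of $k$-subsets, called blocks, such that each $t$-set lies in exactly one block. An integer $v\ge k$ is \emph{admissible} if $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$. We will see that, for each $t$, all but finitely many block sizes allow every group:

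\begin{theorem}\label{groups}
Let $2\le t<k$ with $k\ge\lfloor (t+1)^2/4\rfloor$. There is a positive integer $M=M(t,k)$ such that, for every finite group $G$ and all sufficiently large $v\equiv k\pmod M$, some $S(t,k,v)$ has automorphism group isomorphic to $G$. If $(t!)^2$ divides $k-t$, this holds for all sufficiently large admissible $v$.
\end{theorem}

The bound on $k$ excludes nothing when $t$ is $2$ or $3$, so Babai's conjecture is a special case. Our main concern is $t\ge4$, where we know of no earlier result of this kind for any $k$.

Theorem~\ref{groups} is a case of an embedding theorem. In a \emph{partial} Steiner system each $t$-set lies in at most one block. Such a system $P$ on a set $W$ is a \emph{subsystem} of $\mathbf S$ if its blocks are exactly the blocks of $\mathbf S$ inside $W$.

\begin{theorem}\label{main}
For $2\le t<k$ there is a positive integer $M=M(t,k)$ with the following property. Let $P$ be a partial Steiner system with parameters $t,k$ on a finite set $W$, and let $G\le\Aut P$. Assume that $v$ is sufficiently large and that one of the following holds:
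\begin{itemize}
\item[(a)] $k\ge\lfloor (t+1)^2/4\rfloor$ and $v\equiv k\pmod M$;
\item[(b)] $(t!)^2$ divides $k-t$, and $v$ is admissible;
\item[(c)] $|G|$ is prime to $t!$, and $v$ is admissible.
\end{itemize}
Then $P$ is a subsystem of an $S(t,k,v)$ $\mathbf S$ such that $\Aut\mathbf S$ leaves $W$ invariant and restriction to $W$ is an isomorphism from $\Aut\mathbf S$ onto $G$.
\end{theorem}

For Theorem~\ref{groups}, let $G$ act regularly on $W$ and let $P$ have no blocks.

For triple systems, Cameron \cite{Ca} found embeddings in which all automorphisms extend, and \cite{DK} gives embeddings that preserve the automorphism group. For $t=2$, Babai and Kantor realized all groups when $k$ or $k-1$ is a prime power \cite{Ka1}, and Kantor \cite{Ka2} obtained every group of odd order as a subgroup of the automorphism group for all $k$. For general $t$, Chee \cite{Ch} constructed invariant packings that cover almost all $t$-sets.

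The difficulty is that a block must be invariant under the stabilizer of each of its $t$-subsets. Every subgroup therefore brings its own design problem, with its own divisibility conditions. These conditions cannot always be met:

\begin{theorem}\label{limits}
\begin{itemize}
\item[(i)] Let $4\le t<k$ and $k\equiv t-2\pmod 8$. There is a cyclic $2$-group that, for infinitely many admissible $v$, acts faithfully on no $S(t,k,v)$.
\item[(ii)] Let $n$ be an odd positive integer and let $t=2^m+2$ be sufficiently large. There is an elementary abelian $2$-group that acts faithfully on no $S(t,t+n,v)$, whatever the value of $v$.
\end{itemize}
\end{theorem}

Thus, for each $t\ge4$, the exact analogue of the Doyen--Kantor theorem is true for infinitely many $k$ and false for infinitely many $k$.

As in the construction of Moore used in \cite{Ca,DK}, our set of points has the form $F\cup(V\times Y)$. We choose the $G$-set $Y$ so that the $t$-sets lying over any \emph{single} subset of $V$ satisfy all of the equivariant divisibility conditions (Proposition~\ref{arithmetic}). This leads to Corollary~\ref{three tiles}, which replaces the original problem by a tiling problem on $V$ having no divisibility conditions at all. That problem is solved probabilistically, and a final random choice removes unwanted automorphisms.

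Several of our tools come from work on designs without groups. The passage from signed designs to absorbers in Section~\ref{absorbers} follows Keevash \cite{Ke2} and Delcourt, Kelly and Postle \cite{DKP}, with a locality condition related to the edge-intersecting absorbers of \cite{HP}. Lemma~\ref{saturate} uses block spreading, in the manner of Wilson and Blanchard (see \cite{Bl}). The scheme of Section~\ref{tiling} (a reserve, regularity boosting, a nibble and a greedy cover) is that of \cite{GKLO,DP,Ke2}.

\section{Background}

Throughout, $n:=k-t$ and $[m]:=\{1,\dots,m\}$. Groups are finite and act on the left, and $H_A$ is the set-stabilizer of $A$ in $H$. An $H$-set is finite unless stated otherwise. A \emph{packing} is the set $P$ of blocks of a partial Steiner system, and $\partial P$ is the set of $t$-sets that it covers.

\subsection{Quoted results}
Besides Ramsey's theorem and the inequalities of Chernoff and McDiarmid, we need two results.

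\begin{theorem}[Graver and Jurkat \cite{GJ}, Wilson \cite{Wi}]\label{GJW}
Let $f$ be an integer-valued function on the $r$-subsets of a finite set of at least $2r+n$ points. Suppose that, for $0\le i\le r$, the sum of $f$ over the $r$-sets containing any given $i$-set is divisible by $\binom{n+r-i}{r-i}$. Then $f$ is an integer combination of \emph{cliques}, that is, of indicator functions of the sets $\binom Br$ with $|B|=r+n$.
\end{theorem}

\begin{theorem}[Ehard, Glock and Joos {\cite[Theorem~1.2]{EGJ}}]\label{EGJ}
Let $r\ge2$, $0<\delta<1$ and $\epsilon=\delta/(50r^2)$, and let $\Delta$ be large. Consider an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and a set $E$ of at most $\exp(\Delta^{\epsilon^2})$ edges. Given at most $\exp(\Delta^{\epsilon^2})$ nonnegative weight functions $\omega$ on $E$, each with $\omega(E)\ge\Delta^{1+\delta}\max\omega$, there is a matching whose weight is $(1\pm\Delta^{-\epsilon})\omega(E)/\Delta$ for each $\omega$.
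\end{theorem}

\begin{corollary}\label{nibble}
Fix $b$ and $r$, and let $N\to\infty$. Consider a hypergraph with at most $N^b$ vertices and with edges of size at most $r$. Suppose that the edges have nonnegative weights whose sum is $1$ at each vertex and $O(1/N)$ at each pair of vertices. Given at most $N^b$ sets $S$ of vertices, there is a matching that misses only $o(|S|+N)$ vertices of each $S$.
\end{corollary}

\begin{proof}
Let $\Delta=N^{br+2}$ and $\Delta^\delta=N^{1/2}$. Replace an edge of weight $x$ by $\lfloor\Delta x\rfloor$ copies, and enlarge each copy to size $r+1$ using new vertices of its own. The old vertices have degrees between $(1-1/N)\Delta$ and $\Delta$, and codegrees are $O(\Delta/N)$. Use the weight function $e\mapsto|e\cap S|$ for each $S$ with $|S|\ge N^{2/3}$.
\end{proof}

\subsection{Arrays}
An \emph{array of strength $r$ on $Q$ over $\Lambda$} is a set of words $Q\to\Lambda$ such that every assignment of values to $r$ positions extends to exactly one of the words. If $\Lambda$ is a field containing $Q$, the polynomials of degree less than $r$ provide such an array for $0\le r\le|Q|$. Taking products, we obtain arrays whenever each maximal prime power divisor of $|\Lambda|$ is at least $|Q|$. After permuting the symbols in each position, an array contains any prescribed word.

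Let $H$ act on the set $\Lambda^H$ of functions $H\to\Lambda$ by $(h\lambda)(g)=\lambda(h^{-1}g)$, and let $\varepsilon(\lambda):=\lambda(1)$. For a word $c$ over $\Lambda^H$, defined on part of an $H$-set, put $(hc)(hx):=h(c(x))$.

\begin{lemma}\label{arrays}
Let $I$ and $Q$ be $H$-sets. For $i\in I$ let $\cC_i$ be any array of strength $r_i$ on $Q_i\subseteq Q$ over $\Lambda$, where $Q_{hi}=hQ_i$ and $r_{hi}=r_i$ for $h\in H$. Then
\[
\widehat\cC_i:=\{c\colon Q_i\to\Lambda^H\mid \varepsilon\circ(hc)\in\cC_{hi}\text{ for all }h\in H\}
\]
is an array of strength $r_i$, and $h\widehat\cC_i=\widehat\cC_{hi}$. If $H$ fixes $i$ and $c$, and $\varepsilon\circ c\in\cC_i$, then $c\in\widehat\cC_i$.
\end{lemma}

\begin{proof}
The value of $\varepsilon\circ(hc)$ at $hx$ is $c(x)(h^{-1})$. Hence $\widehat\cC_i$ is the product of $|H|$ arrays of strength $r_i$, one for each coordinate of $\Lambda^H$. The other assertions follow from the definition.
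\end{proof}

\subsection{Trades}
Let $B^0$ and $B^1$ be $k$-sets that either coincide or meet in a $t$-set $T_0$. For $I\subseteq\binom{B^0}t\cup\binom{B^1}t$ let
\[
B(I):=\big\{(x,\{T\in I\mid x\notin T\})\ \big|\ x\in B^i\big\},
\]
where $i=1$ if $B^0\ne B^1$ and $T_0\in I$, and $i=0$ otherwise. Use first coordinates to identify $B(\emptyset)$ with $B^0$ and, if $B^0\ne B^1$, to identify $B(\{T_0\})$ with $B^1$. All other points are \emph{new}. We call the sets $B(I)$ the \emph{trade} on $B^0,B^1$, and call $B(I)$ even or odd according to the parity of $|I|$. A group stabilizing $B^0$ and $B^1$ acts on the trade. A $t$-subset of $B(I)$ having no new point lies in $B^0$ or in $B^1$.

\begin{lemma}\label{trade}
The $t$-subset of $B(I)$ with first coordinates $T$ lies in exactly one other member of the trade, namely $B(I\triangle\{T\})$.
\end{lemma}

\begin{proof}
If it lies in $B(I')$ then every member of $I\triangle I'$ contains every $x\in T$, so $I\triangle I'\subseteq\{T\}$. It does lie in $B(I\triangle\{T\})$, since $i$ changes only when $T=T_0$.
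\end{proof}

\subsection{Fixed points}
A \emph{virtual $H$-set} is a formal difference of $H$-sets. Its \emph{mark} at $K\le H$ is its signed number of $K$-fixed points.

\begin{lemma}\label{marks}
If all marks of a virtual $H$-set are divisible by $d|H|$, then the multiplicity of each transitive $H$-set in it is divisible by $d$.
\end{lemma}

\begin{proof}
By M\"obius inversion, $d|H|$ divides the signed number of points with stabilizer exactly $K$. This number is $|N_H(K):K|$ times the multiplicity of $H/K$.
\end{proof}

\begin{lemma}\label{fixed}
A nontrivial automorphism $g$ of an $S(t,k,v)$ fixes at most $(v+k)/2$ points.
\end{lemma}

\begin{proof}
Let $gx\ne x$. We may assume that there is a set $S$ of $t-2$ fixed points. The blocks through $S\cup\{x\}$ partition the remaining points into $(n+1)$-sets. A block containing two more fixed points is $g$-invariant and so contains $gx$. Hence there is at most one such block, and $g$ fixes at most $k+(v-k)/(n+1)$ points.
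\end{proof}

\section{Proof of Theorem~\ref{main}}

Sections~\ref{signed}--\ref{tiles} concern configurations whose size does not depend on $v$. These are assembled in Section~\ref{tiling}, and the automorphism group is determined in Section~\ref{completion}. Hypotheses (a)--(c) enter only through Proposition~\ref{arithmetic}.

\subsection{Signed designs}\label{signed}
Let $H$ be a group. We regard all $H$-sets of points as subsets of one countable $H$-set having infinitely many orbits of every isomorphism type. This set has the same property for each subgroup of $H$.

Let $\mathbf A$ be the free abelian group on the $H$-orbits $[T,K]$ of pairs consisting of a $t$-set $T$ and a subgroup $K\le H_T$. An $H$-set with an equivariant map to $t$-sets determines an element of $\mathbf A$: the orbit of an element over $T$ with stabilizer $K$ contributes $[T,K]$. Two such $H$-sets determine the same element exactly when they are isomorphic over the $t$-sets. Each $u\in\mathbf A$ has a virtual $H_T$-set as its fibre over $T$, and we write $u(K,T)$ for the marks of this fibre. We say that $u$ \emph{involves} $T$ if the fibre is not zero.

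A \emph{family} is an $H$-set $\fB$ with an equivariant map $\beta\mapsto B_\beta$ to $k$-sets. Its \emph{boundary} $\partial\fB\in\mathbf A$ is the $H$-set of pairs $(\beta,T)$ with $T\in\binom{B_\beta}t$. The boundaries $\partial\fB^+-\partial\fB^-$ of \emph{signed families} form a subgroup $\mathbf L$ of $\mathbf A$. A finite invariant set of $t$-sets is \emph{balanced} if it belongs to $\mathbf L$.

For example, $\partial P$ is balanced for every invariant packing $P$. A set that is balanced for a quotient of $H$ is balanced for $H$. If $U$ is balanced for $K\le H$ and its translates $hU$, $hK\in H/K$, are disjoint, then their union is balanced for $H$, as one sees by inducing a signed family from $K$ to $H$.

For $K\le H$ let $\mathbf C_K$ be the abelian group generated by the $K$-invariant $t$-sets, with one relation for each $K$-invariant $k$-set $B$: the $K$-invariant $t$-subsets of $B$ have sum $0$. The family $hK\mapsto hB$ has boundary $\sum[T,K_T]$, summed over the $K$-orbits on $\binom Bt$. Therefore
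\begin{equation}\label{descent}
\text{if $d\,\mathbf C_K=0$, then }\ d\,[T,K]\in\mathbf L+\big\langle [T',K']\ \big|\ K'<K\big\rangle.
\end{equation}

Put
\[
\Pi:=\prod_{j=1}^t\binom{n+j}j,\qquad D:=t!\,\Pi^{(t+1)t!},\qquad M:=k!\,D.
\]
Then $\binom{x+M}j\equiv\binom xj\pmod D$ for all integers $x$ and $j\le k$. In particular, admissibility depends only on the residue modulo $M$.

\begin{lemma}\label{exponent}
We have $\Pi^{t+1}\mathbf C_K=0$ and $\Pi^{(t+1)|H|}\mathbf A\subseteq\mathbf L$. If $|H|$ divides $t!$, then $\mathbf L$ contains every $u\in\mathbf A$ all of whose marks are divisible by $D$.
\end{lemma}

\begin{proof}
Let $T$ be $K$-invariant and let $C$ be the set of its points moved by $K$. Apply Theorem~\ref{GJW}, with $r=t-|C|$, to $\Pi$ times the indicator of the single $r$-set $T-C$ inside a large set of $K$-fixed points. Adjoining $C$ to the cliques shows that, in $\mathbf C_K$, the element $\Pi T$ is a combination of $t$-sets having fewer moved points. This gives the first assertion, and (\ref{descent}) gives the second. The third follows from Lemma~\ref{marks}.
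\end{proof}

\begin{prop}\label{arithmetic}
Let $H$ act trivially on $F$ and on $[M]$, and assume that {\rm(a), (b)} or {\rm(c)} holds with $|F|$ and $H$ in place of $v$ and $G$. For every $H$-set $Z$, the set of all $t$-subsets of $F\cup(Z\times[M])$ is balanced.
\end{prop}

\begin{proof}
For $\Phi\subseteq Z$ let $U_\Phi$ consist of the $t$-sets whose part outside $F$ projects onto $\Phi$. It suffices to show that $U_\Phi$ is balanced for the group induced on $\Phi$ by $H_\Phi$. So assume that $s:=|\Phi|\le t$ and $H\le\operatorname{Sym}(\Phi)$. Then $|H|$ divides $t!$.

\smallskip
\emph{Case} (a). Let $\Omega$ consist of $M-1$ new fixed points. Consider all triples $(S,\chi,E)$ such that
\begin{itemize}
\item $S\subseteq F\cup(\Phi\times[M])$, $|S|\le k$, and $S-F$ projects onto $\Phi$;
\item $\chi\colon S\to\{0,\dots,D-1\}$, and we write $S':=\chi^{-1}(0)$;
\item $E\subseteq\Omega$ and $|E|=k-|S'|$.
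\end{itemize}
They form a signed family when $(S,\chi,E)$ is given the block $S'\cup E$ and the sign $(-1)^{|E|}$. By Lemma~\ref{exponent}, it suffices to show that its boundary $u$ has the same marks as $U_\Phi$ modulo $D$.

Fix $K\le H$ and a $K$-invariant $t$-set $A\cup J$, where $A\subseteq F\cup(\Phi\times[M])$, $J\subseteq\Omega$ and $|J|=j$. For $0\le m\le k$ we have $\binom{M-1-j}{m-j}\equiv(-1)^{m-j}\binom mj\pmod D$. Counting the $K$-fixed triples gives
\begin{equation}\label{mark formula}
(-1)^j\,u(K,A\cup J)\equiv\sum_{A\subseteq S'\subseteq S}(-1)^{|(S-S')/K|}\binom{k-|S'|}j\pmod D,
\end{equation}
where $S$ is as above and both $S$ and $S'$ are $K$-invariant.

Take a variable $z$ of degree $1$, and a variable $x_o$ of degree $|o|$ for each $K$-orbit $o$ on $F\cup(\Phi\times[M])$. Work over $\mathbb Z/D\mathbb Z$, modulo terms of degree greater than $t$, so that $(1+z)^M=1$. Put
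\[
\delta_o:=(1+x_o)(1+z)^{-|o|}-1,\qquad \delta_S:=\prod_{o\subseteq S}\delta_o .
\]
The right side of (\ref{mark formula}) is the coefficient of $z^j\prod_{o\subseteq A}x_o$ in $(1+z)^k\sum_S\delta_S$.

\emph{We claim that $\sum_S\delta_S$ is unchanged if the condition $|S|\le k$ is dropped.} Group the sets $S$ according to $i_0:=|S\cap F|$ and, for each $K$-orbit $O$ on $\Phi$, the number $i_O\ge1$ of orbits $O\times\{m\}$ in $S$. The contribution of one group is a product of elementary symmetric functions of the $\delta_o$, one for $F$ and one for each $O$. No $\delta_o$ has a constant term, so all terms of the factor for $F$ have degree at least $i_0$. In the factor for $O$, the terms involving no $x_o$ add up to
\[
\binom M{i_O}\big((1+z)^{-|O|}-1\big)^{i_O}=0,
\]
and the others have degree at least $|O|+i_O-1$. So the group contributes $0$ unless $i_0+\sum_O(i_O-1)\le t-s$. In that case $|S|\le t$ if $s=0$, while if $s\ge1$ then
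\[
|S|=s+i_0+\sum_O|O|(i_O-1)\le s+s(t-s)\le\lfloor(t+1)^2/4\rfloor\le k.
\]
This proves the claim.

The unrestricted sum factors. Since $|F|\equiv k\pmod M$, we obtain
\[
(1+z)^k\sum_S\delta_S=\prod_{o\subseteq F}(1+x_o)\prod_O\Big(\prod_{m\in[M]}(1+x_{O\times\{m\}})-1\Big).
\]
The coefficient in question is $1$ if $j=0$ and $A\in U_\Phi$, and is $0$ otherwise, as required.

\smallskip
\emph{Cases} (b) \emph{and} (c). In (b) we have $\Pi\equiv1\pmod{t!}$, and in (c) we have $H=1$. In both cases $\Pi$ is prime to $|H|$.

\emph{We claim that $\mathbf C_K=0$ for $1\ne K\le H$.} Here (b) holds, so $k\ge t+t^2$. If the claim fails then, by Lemma~\ref{exponent}, there are a prime $\ell>t$, a homomorphism $\phi\colon\mathbf C_K\to\mathbb F_\ell$ and a $t$-set $T$ with $\phi(T)\ne0$. The group $K$ has an orbit on $\Phi$ of some size $d$ with $2\le d\le t$. The product form of Ramsey's theorem provides $k$ orbits of size $d$ and $k$ fixed points of $K$, all outside $T$, with the following property. For each $K$-invariant $A\subseteq T$ and each $i$, the map $\phi$ has a constant value $\phi(A,i)$ on the $t$-sets made up of $A$, of $i$ of these orbits, and of some of these fixed points.

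Choose $A$ minimal such that some $\phi(A,i)\ne0$. For $0\le x\le t$, the $k$-set made up of $A$, of $x$ orbits and of $k-|A|-xd$ fixed points gives the relation
\[
\sum_i\phi(A,i)\binom xi\binom{k-|A|-xd}{t-|A|-id}=0.
\]
The coefficient of $\phi(A,i)$ is a polynomial in $x$ over $\mathbb F_\ell$ of degree exactly $t-|A|-i(d-1)$. These degrees are distinct, so we have a nonzero polynomial of degree at most $t$ with $t+1$ roots. This contradiction proves the claim.

By (\ref{descent}), $U_\Phi$ is congruent modulo $\mathbf L$ to a combination $u$ of elements $[T,1]$. The indicator function of $U_\Phi$ is an alternating sum of those of the sets $\binom{F\cup(\Phi'\times[M])}t$, $\Phi'\subseteq\Phi$. Each number $|F|+|\Phi'|M$ is admissible, so this function is an integer combination of cliques by Theorem~\ref{GJW}. Hence so is the function $T\mapsto u(1,T)$. The linear map $f\mapsto\sum_Tf(T)[T,1]$ sends cliques into $\mathbf L$, and sends the last function to $|H|u$. Thus $|H|u\in\mathbf L$, and $u\in\mathbf L$ by Lemma~\ref{exponent}.
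\end{proof}

\subsection{Absorbers}\label{absorbers}
Next we replace signed families by packings.

\begin{prop}\label{absorber}
Let $U$ be a nonempty balanced set of $t$-subsets of an $H$-set $X$. There are an $H$-set $Z$ disjoint from $X$ and invariant packings $P^+,P^-$ on $X\cup Z$ such that
\begin{itemize}
\item[(i)] $\partial P^+=\partial P^-\cup U$, and no member of $\partial P^-$ lies in $X$;
\item[(ii)] for each $z\in Z$ there is $T_z\in U$ such that $B\cap X\subseteq T_z$ for every block $B$ of $P^+\cup P^-$ containing $z$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf 1.} Call a set \emph{small} if it lies in a member of $U$. We first construct a signed family with boundary $U$ whose blocks meet $X$ in small sets. Each point $z\notin X$ that it uses will be assigned, equivariantly, a small set $S_z$ such that $B\cap X\subseteq S_z$ for all blocks $B$ containing $z$.

We add blocks in stages $i=t,t-1,\dots,0$. Let $u\in\mathbf L$ be $U$ minus the boundary of the blocks added before stage $i$. Assume inductively that, whenever $u$ involves $T$, the set $T\cap X$ is small, has size at most $i$, and lies in $S_z$ for each $z\in T-X$. Choose any signed family with boundary $u$. For each small $i$-set $S$ and each member $\beta$ with $S\subseteq B_\beta$, add a block with the sign of $\beta$, obtained from $B_\beta$ as follows. Keep $S$, keep the previously introduced points $z$ with $S\subseteq S_z$, and replace every other point $x$ by a new point $(S,x)$. Put $S_{(S,x)}:=S$.

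The new block meets $X$ in $S$. For given $S$ this renaming is injective and $H_S$-equivariant, and it fixes pointwise each $T\supseteq S$ involved in $u$. So the boundary of the added blocks agrees with $u$ over every $t$-set that meets $X$ in $i$ points. The inductive assumption now holds for $i-1$, and after stage $0$ nothing remains of $u$.

\smallskip
{\bf 2.} Let $\fB^\pm$ be the signed family just obtained. Replace each member $\beta$ by the trade on $B_\beta,B_\beta$, using separate new points for each $\beta$ and omitting $B(\emptyset)=B_\beta$. Give the odd blocks the sign of $\beta$, and the even blocks the opposite sign. By Lemma~\ref{trade}, each covered $t$-set containing one of these new points lies in exactly one block of each sign. The other $t$-sets $T$ lie in one block $B_{\beta,T}:=B(\{T\})$ for each $\beta$ with $T\subseteq B_\beta$. This block has the sign of $\beta$, and consists of $T$ and $n$ new points.

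\smallskip
{\bf 3.} Choose an isomorphism from $\partial\fB^+$ to the disjoint union of $\partial\fB^-$ and $U$. Whenever it matches $(\beta,T)$ with $(\beta',T)$, the blocks $B_{\beta,T}$ and $B_{\beta',T}$ meet in $T$. Replace them by the remaining blocks of the trade on $B_{\beta,T},B_{\beta',T}$, again with separate new points, the odd blocks being positive and the even ones negative. By Lemma~\ref{trade} this removes one block of each sign through $T$, and does not change the number of blocks of either sign through any other $t$-set without new points. Each covered $t$-set with a new point lies in one block of each sign.

Now each member of $U$ lies in one positive block and in no negative one. Every other covered $t$-set is not inside $X$, and lies in one block of each sign. All steps were equivariant, so the positive and negative blocks form invariant packings satisfying (i).

A block of a trade meets $X$ within $B\cap X$, for each block $B$ that the trade replaces. Each such $B$ has a point outside $X$, and the points of the trade that are not new lie in the replaced blocks. Hence the property obtained in Step~1 persists, which gives (ii).
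\end{proof}

\subsection{Tiles}\label{tiles}
From now on $G$ is as in Theorem~\ref{main}, $H$ denotes a subgroup of $G$, and $F$ is a set with trivial action such that (a), (b) or (c) holds for $|F|$ in place of $v$. Let
\[
Y:=[q]^G,\qquad\text{where } q:=(M|G|)^k,
\]
and fix a constant function $y_0\in Y$. As an $H$-set, $Y\cong\Lambda^H$ with $|\Lambda|=q^{|G:H|}$. Over $\Lambda$, and over $Y$, there are arrays of all strengths on at most $k$ positions.

For an $H$-set $V$ let $X(V):=F\cup(V\times Y)$, with the diagonal action. The \emph{support} $\pi A$ of $A\subseteq X(V)$ is the projection of $A-F$ to $V$. The \emph{excess} of $A$ is $|A|-|\pi A|$; it cannot increase on passing to a subset. The \emph{level} of a $t$-set is the size of its support. If $R$ is a set of subsets of $V$ of size at most $t$, let $\lift R$ be the set of all $t$-sets with support in $R$.

\begin{lemma}\label{lifts}
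If $R$ is $H$-invariant then $\lift R$ is balanced.
\end{lemma}

\begin{proof}
Use induction on the largest size of a member of $R$. It suffices to show, for $\Phi\in R$, that $\lift{\{\Phi\}}$ is balanced for $H_\Phi$. The marks of $Y$ are positive powers of $q$, so $Y\cong Y'\times[M]$ for some $G$-set $Y'$ by Lemma~\ref{marks}. Hence $\binom{X(\Phi)}t$ is balanced by Proposition~\ref{arithmetic}. Its members whose support is a proper subset of $\Phi$ form a balanced set by induction.
\end{proof}

Call $R$ an \emph{$H$-tile} if $\lift R=\partial P$ for an $H$-invariant packing $P$. A disjoint union of $H$-tiles is an $H$-tile. We will construct tiles one level at a time.

\begin{lemma}\label{saturate}
Let $1\le s\le t$, let $Q$ be an $H$-set of size $s+n$, and let $B\subseteq X(Q)$ be an $H$-invariant $k$-set that has support $Q$ and contains a $t$-set of level $s$. There are an $H$-set $\Sigma$ with a fixed point $0$, and an invariant packing $J$ on $X(Q\times\Sigma)$, such that, when $Q$ is identified with $Q\times\{0\}$,
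\begin{itemize}
\item[(i)] $B\in J$;
\item[(ii)] the members of $\partial J$ of level at most $s$ form $\lift R$, where $R$ consists of the $s$-subsets of $Q\times\Sigma$ having distinct first coordinates;
\item[(iii)] the support of any block of $J-\{B\}$ has at most $s$ points in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{core} of a subset of $X(Q)$ is what remains after deleting its points that are alone in their fibres $\{x\}\times Y$. Let $I$ be the set of cores of the $t$-sets of level $s$. It includes the core of $B$. Lemma~\ref{arrays} provides, equivariantly in $C\in I$, arrays of strength $t-|C|$ on $Q-\pi C$ over $Y$. Since $|Q-\pi C|=k-|C|$, the union of $C$ and the graph of one of its words is a $k$-set with support $Q$. Let $\mathfrak J$ be the $H$-set of all these $k$-sets. By the last part of Lemma~\ref{arrays} we may assume that $B\in\mathfrak J$.

Each member of $\mathfrak J$ has excess $t-s$. So its $t$-subsets have level at least $s$, and those of level $s$ have the same core as it has. Hence each $t$-set of level $s$ in $X(Q)$ lies in exactly one member of $\mathfrak J$. Sets of higher level may lie in several, and we now separate these.

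Let $p$ be a large prime and view $Q$ as a subset of $\mathbb F_p$. Choose distinct $\lambda_\beta\in\mathbb F_p$ for $\beta\in\mathfrak J$, with $\lambda_B=0$. The polynomials $\lambda_\beta x^s+(\text{lower terms})$ give an array $\cC_\beta$ of strength $s$ on $Q$. Let $\Sigma:=\mathbb F_p^{\,H}$ and form $\widehat\cC_\beta$ as in Lemma~\ref{arrays}. If $c\in\widehat\cC_\beta$ and $c'\in\widehat\cC_{\beta'}$ agree in $s+1$ positions then so do $\varepsilon\circ c$ and $\varepsilon\circ c'$. It follows that $\beta=\beta'$, and then that $c=c'$.

For $\beta\in\mathfrak J$ and $c\in\widehat\cC_\beta$, form a block by replacing each point $(x,y)$ of $\beta-F$ by $((x,c(x)),y)$. Let $J$ be the set of these blocks. A member of $\lift R$ determines first $\beta$ and then $c$, so it is covered exactly once. A $t$-set of higher level is covered at most once, since its support determines $(\beta,c)$. Finally, $B$ comes from the pair $(B,0)$, and the word in any other pair has at most $s$ zeros.
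\end{proof}

\begin{prop}\label{levels}
Let $0\le s\le t+1$, let $V$ be an $H$-set, and let $U$ be a balanced set of $t$-subsets of $X(V)$, all of level at least $s$. There is an $H$-tile $R$ on an $H$-set containing $V$ such that the members of $R$ have size at least $s$, none of them lies in $V$, and $\lift R\cup U=\partial P$ for an invariant packing $P$.
\end{prop}

\begin{proof}
If $U=\emptyset$ take $R=\emptyset$. This deals with $s=t+1$, and we use downward induction on $s$. The case $s+1$ has the following consequence.

\begin{itemize}
\item[$(*)$] \emph{Let $P'$ be an invariant packing on $X(V')$, and let $R'$ be the set of supports of the members of $\partial P'$. If $\partial P'$ contains all members of $\lift{R'}$ of level at most $s$, then $P'$ extends to an invariant packing that covers exactly $\lift{R'\cup R''}$, where the members of $R''$ have size greater than $s$ and do not lie in $V'$.}
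\end{itemize}
Indeed, $\lift{R'}-\partial P'$ is balanced by Lemma~\ref{lifts}.

Apply Proposition~\ref{absorber} to $U$ and $X:=X(V)$. Identify each $z\in Z$ with the point $(z,y_0)$ of $X(V\cup Z)$. A block $B\in P^-$ has the same excess as $B\cap X$, which is a proper subset of a member of $U$. This excess is at most $t-s$. Call $B$ \emph{critical} if equality holds. The $t$-subsets of the other blocks have level greater than $s$. A critical block contains a $t$-set of level $s$, and satisfies $|\pi B|=s+n$ and $|\pi B\cap V|<s$. (In particular, there is none if $s=0$.)

\emph{Distinct critical blocks $B,B'$ satisfy $|\pi B\cap\pi B'|<s$.} This is clear if they have no common point in $Z$. If they share $z\in Z$ then $(B\cup B')\cap X\subseteq T_z$, so $B\cup B'$ also has excess $t-s$. Hence $|\pi B\cap\pi B'|=|B\cap B'|-(t-s)<s$.

For one $B$ in each orbit of critical blocks, apply Lemma~\ref{saturate} to $H_B$, $\pi B$ and $B$, and translate the resulting packing by $H$. This gives a packing $J_B$ for each critical $B$, with the added points taken to be different for different $B$. Let $P':=P^-\cup\bigcup_BJ_B$. By the preceding paragraph, different $J_B$ cover different $t$-sets of level $s$. By Lemma~\ref{saturate}(iii), a $t$-set of higher level covered by $J_B-\{B\}$ involves one of the points added for $B$. So $P'$ is an invariant packing. It satisfies the hypothesis of $(*)$, and no member of $\partial P'$ has support in $V$.

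By $(*)$, $P'$ extends to an invariant packing $P''$ with $\partial P''=\lift R$, where the members of $R$ have size at least $s$ and do not lie in $V$. Take $P:=(P''-P^-)\cup P^+$.
\end{proof}

\begin{corollary}\label{three tiles}
Let $\Phi$ be an $H$-set of size $s$, where $1\le s\le t$. On some $H$-set containing $\Phi$ there are $H$-tiles $R^-,R^+,R^0$, whose members all have size at least $s$, such that
\begin{itemize}
\item[(i)] $\Phi\notin R^-$ and $R^+=R^-\cup\{\Phi\}$;
\item[(ii)] $\Phi\in R^0$, and each $H$-invariant member of $R^0$ of size $s$ either is isomorphic to $\Phi$ or has more $H$-orbits than $\Phi$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Proposition~\ref{levels} to $\lift{\{\Phi\}}$. For (ii), let $Q$ consist of $\Phi$ and $n$ new fixed points, and let $B$ consist of $Q\times\{y_0\}$ and $t-s$ points of $F$. Apply Lemma~\ref{saturate} and then $(*)$. An invariant $s$-set in the resulting tile projects isomorphically onto an invariant subset of $Q$. That subset arises from $\Phi$ by exchanging some orbits for fixed points.
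\end{proof}

\subsection{Tiling a large $G$-set}\label{tiling}
Index the isomorphism classes of transitive $G$-sets by $j$, and let $d_j$ be their sizes. Let $a$ be a positive integer, to be chosen in Lemma~\ref{almost}, and let $N$ be large. In this section $V$ is a $G$-set having $m_j$ orbits of class $j$, where
\begin{equation}\label{sizes}
aN^{d_j}\le m_j\le2aN^{d_j}.
\end{equation}
Constants in $O(\cdot)$ may depend on $t,k,G,F$ and $a$, but not on $N$ or on the parameters $\theta$ and $p$ below.

A \emph{cell} is the $G$-orbit of a set $A\subseteq V$ with $1\le|A|\le t$. The \emph{width} of $A$, or of its cell, is $w(A):=|GA|$, where $GA$ is the union of the point-orbits meeting $A$. Let $\Gamma$ be the group of all permutations of $V$ that commute with $G$. The $\Gamma$-orbits of cells are \emph{types}; for large $N$ the list of types does not depend on $a$ or $N$. If the cells of type $\tau$ have width $w$ and meet $o$ point-orbits, then their number is
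\begin{equation}\label{count}
\nu_\tau=\Theta(a^oN^w),\quad\text{with constants independent of }a.
\end{equation}

\subsubsection{Patterns}
For each type $\tau$ fix a set $\Phi$ whose cell has type $\tau$, and put $H:=G_\Phi$ and $s:=|\Phi|$. Let $R$ be an $H$-tile on $\Phi\,\dot\cup\,Z$ whose members have size at least $s$. Embed the induced $G$-set $G\times_HZ$ in $V-G\Phi$. Every member of $R$ other than $\Phi$ meets $Z$, so the translates $gR$, $gH\in G/H$, are disjoint. Their union is a $G$-tile. Viewed as a set of cells, it is called a \emph{pattern} of type $\tau$. Its \emph{root} is the cell of $\Phi$, whether or not $\Phi\in R$.

We use only finitely many patterns: those coming from $R^-,R^+$ and $R^0$ for each $\tau$, and one more in Section~\ref{completion}. A \emph{copy at $e$} is the image of a pattern under some $\gamma\in\Gamma$ sending the root to the cell $e$. A \emph{random} copy at $e$ comes from a uniformly random such $\gamma$.

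\begin{lemma}\label{width}
If $A\in R\cup\{\Phi\}$ then $w(A)\ge w(\Phi)$. If equality holds then $A=GA\cap(\Phi\cup Z)$. If moreover $R=R^0$, then $A$ either has type $\tau$ or meets more point-orbits than $\Phi$.
\end{lemma}

\begin{proof}
Let $A_0:=A\cap\Phi$, $A_1:=A\cap Z$ and $\Phi_1:=\Phi-GA_0$. Since $\Phi_1$ is $H$-invariant,
\[
w(A)=w(A_0)+|G:H|\,|HA_1|,\qquad w(\Phi)\le w(A_0)+|G:H|\,|\Phi_1|.
\]
Also $|\Phi_1|\le s-|A_0|\le|A_1|\le|HA_1|$, which proves the inequality. If equality holds throughout, then $|A|=s$, $A_0=\Phi-\Phi_1$, $A_1$ is $H$-invariant, and $G\Phi_1\cong G\times_H\Phi_1$. This gives the second assertion. When $R=R^0$, Corollary~\ref{three tiles}(ii) shows that $A_1$ either is isomorphic to $\Phi_1$ or has more $H$-orbits. In the first case an isomorphism $\Phi_1\to A_1$ extends to an element of $\Gamma$ fixing $A_0$ pointwise. In the second, $A$ meets more point-orbits than $\Phi$.
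\end{proof}

For a set $\sigma$ of fewer than $t$ point-orbits and a class $j$, let $\mathcal T(\sigma,j)$ consist of the cells that meet exactly the orbits in $\sigma$ and one further orbit, of class $j$. It has size $O(m_j)$. A set of cells is \emph{$\theta$-sparse} if it has at most $\theta m_j$ members in each $\mathcal T(\sigma,j)$. A single cell is $(1/N)$-sparse.

\begin{lemma}\label{estimate}
Let $c\ne c'$ be among the cells and the root of a pattern of type $\tau$. Let $e$ be a cell, let $\cL$ be $\theta$-sparse with $\theta\ge1/N$, and let $\gamma\in\Gamma$ be uniformly random. Then
\[
\nu_\tau\Pr(\gamma c=e,\ \gamma c'\in\cL)=O(\theta).
\]
In particular,
\begin{itemize}
\item[(i)] a random copy at $e$ has a non-root cell in $\cL$ with probability $O(\theta)$;
\item[(ii)] the sum over $e'\in\cL$ of the probability that $e$ is a non-root cell of a random copy at $e'$ is $O(\theta)$.
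\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{count}), $\nu_\tau\Pr(\gamma c=e)=O(N^{w(\Phi)-w(c)})$. So we may assume that $w(c)=w(\Phi)$. Then $c'$ meets a point-orbit, of class $j$ say, that $c$ does not meet, since otherwise Lemma~\ref{width} gives $c'=c$. Condition on the restriction of $\gamma$ to all other orbits meeting $c$ or $c'$. The image of this orbit is uniform among at least $m_j-2t$ possibilities, and at most $\theta m_j$ of them allow $\gamma c'\in\cL$. For (i) let $c$ be the root, and for (ii) let $c'$ be the root.
\end{proof}

\begin{lemma}\label{greedy}
Fix $0<p\le1$ and $\theta>0$ with $\theta/p^2$ sufficiently small. Let $\cL$ be $\theta$-sparse. Suppose that, for each $e\in\cL$, some copies at $e$ of a given pattern are \emph{permitted}, and that a random copy at $e$ is permitted with probability at least $p$. For large $N$ we can choose a permitted copy at each $e\in\cL$ so that all their non-root cells are distinct and form an $O(\theta/p)$-sparse set.
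\end{lemma}

\begin{proof}
Treat the members of $\cL$ in turn. At each one choose a random copy, conditioned on being permitted and on repeating no non-root cell. Stop if the set of non-root cells used is no longer $(2C\theta/p)$-sparse, where $C$ is a large constant. Until then, Lemma~\ref{estimate}(i) shows that the conditioning event has probability at least $p/2$.

Let $\xi_i$ be the number of non-root cells in $\mathcal T(\sigma,j)$ used at step $i$. By Lemma~\ref{estimate}(ii), for suitable $C$ the conditional expectations of the $\xi_i$ have sum at most $\mu:=C\theta m_j/p$. If $r$ bounds the size of a pattern, then $\exp(\xi_i/r)\le1+1.8\,\xi_i/r$. Markov's inequality now gives $\Pr(\sum\xi_i>2\mu)\le\exp(-\mu/(5r))$. There are only polynomially many pairs $(\sigma,j)$, so with high probability the process is never stopped.
\end{proof}

\subsubsection{Covering the cells}

\begin{lemma}\label{almost}
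There are constants $a$ and $\theta_1>0$ such that, if $\cN$ is $\theta_1$-sparse, then pairwise disjoint copies avoiding $\cN$ cover all cells outside $\cN$ except for an $o(1)$-sparse set.
\end{lemma}

\begin{proof}
At each cell of type $\tau$, spread weight $x_\tau$ over the copies of $R^0$, and weight $\epsilon$ over the copies of each of $R^+$ and $R^-$, in proportion to their probabilities. Let $b_{\tau\rho}$ be the number of cells of type $\rho$ in the first of these patterns, and let $b'_{\tau\rho}$ be the total number in the other two. Every cell receives total weight $1$ if
\[
\sum_\tau\frac{\nu_\tau}{\nu_\rho}\,(b_{\tau\rho}x_\tau+b'_{\tau\rho}\epsilon)=1\qquad\text{for all }\rho.
\]
Here $b_{\rho\rho}\ge1$, and the numbers $b_{\tau\rho},b'_{\tau\rho}$ do not depend on $a$ or $N$. By (\ref{count}) and Lemma~\ref{width}, for large $N$ the coefficients of the $x_\tau$ with $\tau\ne\rho$ are at most $C/a$, where $C$ does not depend on $a$. The coefficient of $\epsilon$ is $O(1)$. Choose $a$ large and then $\epsilon>0$ small. The system is then a small perturbation of the system $b_{\rho\rho}x_\rho=1$, so it has a solution with $0\le x_\tau\le2$.

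Discard every copy whose root or one of whose cells lies in $\cN$. By Lemma~\ref{estimate}, each cell $e\notin\cN$ loses weight $\eta_e=O(\theta_1)$. For small $\theta_1$ we have $\eta_e\le\epsilon/2$, while the surviving copies of $R^-$ at $e$ have total weight at least $\epsilon/2$. Move weight $\eta_e$, proportionally, from these copies to the corresponding copies of $R^+$. This restores the total at $e$ to $1$ and affects no other cell.

By Lemma~\ref{estimate} with $\cL$ a single cell, the total weight at any pair of cells is $O(1/N)$. Apply Corollary~\ref{nibble} to the sets $\mathcal T(\sigma,j)-\cN$.
\end{proof}

\begin{prop}\label{complement}
There is $\theta_0>0$ such that, for large $N$ and every $\theta_0$-sparse set $\cN$, the cells outside $\cN$ form a $G$-tile.
\end{prop}

\begin{proof}
Form $\cR$ by including each cell outside $\cN$ independently with probability $\theta_0$. By Chernoff's inequality, $\cR$ is $O(\theta_0)$-sparse with high probability.

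For a cell $e$, let $p_e$ be the probability that all non-root cells of a random copy of $R^+$ at $e$ lie in $\cR$. Let $r$ bound the size of a pattern. By Lemma~\ref{estimate}(i), the mean of $p_e$ is at least $\theta_0^r/2$. The choice made for a single cell changes $p_e$ by at most the probability that it is a non-root cell of the copy. These bounds are $O(1/N)$ and have sum at most $r$. By McDiarmid's inequality we can therefore fix an $O(\theta_0)$-sparse $\cR$ such that $p_e\ge\theta_0^r/4$ for all $e$.

Use Lemma~\ref{greedy}, with $p=1/2$, to choose a copy $R_e^+$ of $R^+$ at each $e\in\cR$ so that the sets $R_e^-:=R_e^+-\{e\}$ are pairwise disjoint and avoid $\cN\cup\cR$. Their union $\mathcal A$ is $O(\theta_0)$-sparse. Next apply Lemma~\ref{almost} to $\cN\cup\cR\cup\mathcal A$. The cells that it leaves uncovered form an $o(1)$-sparse set. By Lemma~\ref{greedy}, with $p=\theta_0^r/4$, they can be covered by disjoint copies of $R^+$ whose non-root cells lie in $\cR$.

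Finally, for each $e\in\cR$ use the tile $R_e^-$ if $e$ has already been covered, and the tile $R_e^+$ if it has not. We have partitioned the cells outside $\cN$ into $G$-tiles.
\end{proof}

\subsection{Completion of proof}\label{completion}
Let $P$, $W$, $G$ and $v$ be as in Theorem~\ref{main}.

\subsubsection{The points}
Choose $F$ with $k\le|F|<k+|Y|$ and $|F|\equiv v\pmod{|Y|}$. Since $M$ divides $|Y|$, the integer $|F|$ satisfies the same hypothesis as $v$. Only finitely many values of $|F|$ arise, so we may regard $F$, and hence $a$, as fixed.

We need $|V|=(v-|F|)/|Y|$. Let $N$ be least such that $2a|G|N^{|G|}$ is at least this number. Take $aN^{d_j}$ orbits of each nonregular class $j$, add fewer than $|G|$ fixed points so that the number of points still needed is divisible by $|G|$, and complete $V$ with regular orbits. For large $v$ this satisfies (\ref{sizes}), and all but $o(|V|)$ points lie in regular orbits. Our system will have $X(V)$ as its set of points.

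\subsubsection{The subsystem}
For each $t$-subset $T$ of $W$ not covered by $P$, add the block $T\cup(\{T\}\times[n])$. This gives a $G$-invariant packing $P_0$ on a $G$-set $V_0\supseteq W$, and $P$ is a subsystem of any Steiner system containing $P_0$. Identify $V_0$ with $V_0\times\{y_0\}$. Apply Proposition~\ref{levels}, with $s=0$, to the balanced set $\binom{X(V_0)}t-\partial P_0$. We find that $P_0$ extends to an invariant packing $P_1$ with $\partial P_1=\lift{R_1}$, where $\emptyset\in R_1$. The underlying $G$-set of $R_1$ does not depend on $N$, so we can embed it in $V$. Let $\cN_1$ be the bounded set of cells in $R_1$.

\subsubsection{The random choice}
Call a cell \emph{generic} if it meets $t$ regular point-orbits. If $|Q|=k$ then $\binom Qt$ is a tile for the trivial group: the required packings are the arrays of strength $t$ on $Q$ over $Y$, with words identified with their graphs. This gives one more pattern, whose root is generic.

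Select each generic cell outside $\cN_1$ independently with a small constant probability $\theta$. By Chernoff's inequality, and since $t\ge2$, we can fix an outcome $\cL$ that is $O(\theta)$-sparse and has the following property. For every partition of $V$ into two parts of size at least $|V|/3$, there are $\Omega(\theta v^t)$ cells in $\cL$ containing a set that meets both parts.

By Lemma~\ref{greedy} there are pairwise disjoint copies of the new pattern, one at each member of $\cL$, that avoid $\cN_1$ and whose union $\cN_2$ is $O(\theta)$-sparse. Each copy consists of the $t$-subsets of $|G|$ pairwise disjoint $k$-sets $gQ$, $g\in G$. Call all of these $k$-sets \emph{special}. Then
\begin{equation}\label{cuts}
\text{$\Omega(\theta v^t)$ special sets meet both parts of each partition as above.}
\end{equation}

For small $\theta$, Proposition~\ref{complement} applies to $\cN_1\cup\cN_2$. Fix an invariant packing $P_2$ for the resulting tile. For one set $Q$ in each orbit of special sets, choose independently a uniformly random array of strength $t$ on $Q$ over $Y$, and take all of its translates by $G$. Together with $P_1$ and $P_2$, these blocks form a $G$-invariant $S(t,k,v)$ $\mathbf S$ having $P$ as a subsystem.

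\begin{prop}\label{aut}
With probability tending to $1$ as $v\to\infty$, we have $\Aut\mathbf S=G$.
\end{prop}

\begin{proof}
Fix a permutation $\phi$ of $X(V)$. Call a special set $Q$ \emph{good} if $\phi$ agrees on $Q\times Y$ with an element of $G$, and \emph{bad} otherwise.

If $Q$ is bad, there is a word $B_Q$ on $Q$ such that $\phi B_Q$ is not in the $G$-orbit of $B_Q$. For suppose that $\phi B=g_BB$ for all words $B$ on $Q$. The sets $gQ$ are disjoint, so words that meet have the same $g_B$. Hence all $g_B$ equal one element $g$. Then $g^{-1}\phi$ fixes every word on $Q$, and so fixes every point of $Q\times Y$.

Consider the event that exactly one of $B_Q$ and $\phi B_Q$ is a block of $\mathbf S$. It depends on at most two of the random arrays. Some arrays contain $B_Q$ and some do not. Moreover, for any other word $B'$ on $Q$, some array contains $B_Q$ but not $B'$: given an array containing both, take a position where they differ and interchange the symbol of $B'$ there with a third symbol. Hence the event is possible, and so its probability is at least a positive constant.

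Each random array is involved in a bounded number of these events. If there are $b$ bad sets, then $\Omega(b)$ of the events are independent, and $\Pr(\phi\in\Aut\mathbf S)\le\exp(-\Omega(b))$. There are only $v!$ permutations. So, with probability tending to $1$, every automorphism of $\mathbf S$ has fewer than $v^{3/2}$ bad sets.

Let $\phi$ be such an automorphism, and consider the hypergraph on $V$ formed by its good sets. It has a component with more than $2|V|/3$ points. Otherwise its components could be grouped into two parts of size at least $|V|/3$, contrary to (\ref{cuts}). Points of special sets have trivial stabilizers, so good sets that meet determine the same element of $G$. Thus $\phi$ agrees with some $g\in G$ on more than $\frac23(v-|F|)>(v+k)/2$ points, and $\phi=g$ by Lemma~\ref{fixed}.
\end{proof}

Since $G$ leaves $W\times\{y_0\}$ invariant and acts on it as it does on $W$, this proves Theorem~\ref{main}.\qed

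\begin{remark}
The existence of Steiner systems was not assumed. The case $G=1$ of Theorem~\ref{main}(c) includes Keevash's theorem \cite{Ke1} that an $S(t,k,v)$ exists for all large admissible $v$.
\end{remark}

\begin{remark}
The bound $k\ge\lfloor(t+1)^2/4\rfloor$ was used only in the claim in Case (a) of Proposition~\ref{arithmetic}. We do not know whether a bound linear in $t$ would suffice for realizing every group. The first pair that we leave undecided is $(t,k)=(4,5)$. We have not estimated how large $v$ must be.
\end{remark}

\section{Proof of Theorem~\ref{limits}}

Both parts come from counting the $t$-sets invariant under an involution, each of which lies in an invariant block.

\subsection{Orders that cannot occur}
Choose $2^e\ge\max(t,8)$ and let $v\ge k$ satisfy $v\equiv t-1\pmod{2^e\,t!\,\Pi}$. Then $v$ is admissible. Suppose that an $S(t,k,v)$ has an automorphism of order $2^e$, and let $g$ be the involution among its powers. The number of fixed points of $g$ is congruent to $v$ modulo $2^e$, so it is at least $t-1$. Let $g$ have $c$ transpositions.

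Let $S$ be a $g$-invariant $(t-2)$-set. The blocks through $S$ give an $S(2,k',v')$ on the remaining points, where $k'\equiv0$ and $v'\equiv1\pmod8$. An invariant block of this system containing $x$ transpositions contains
\[
x+\binom{k'-2x}2\equiv2x(x+1)\equiv0\pmod4
\]
invariant pairs. If $c'$ transpositions lie outside $S$, the total number of invariant pairs is
\[
c'+\binom{v'-2c'}2\equiv2c'^{\,2}\pmod4.
\]
Hence $c'$ is even. But $S$ can consist of $t-2$ fixed points, or of $t-4$ fixed points and one transposition. Then both $c$ and $c-1$ are even. This contradiction proves (i).\qed

\subsection{Block sizes that cannot occur}
Fix an odd prime $\ell>n$, and let $t=2^m+2>3\ell n$. Suppose that a very large elementary abelian $2$-group $E$ acts faithfully on an $S(t,t+n,v)$. Then $v$ is large, so each involution in $E$ has at least $t$ transpositions by Lemma~\ref{fixed}.

\emph{Each involution has fewer than $2\ell$ fixed points.} Suppose that one has $f\ge2\ell$. Choose $b\in\{0,2,\dots,2\ell-2\}$ with $f-b\equiv-1\pmod\ell$, and an invariant set $S$ of size $t-\ell+1$ containing exactly $b$ fixed points. Any $\ell-1$ further fixed points lie with $S$ in a unique block, which is invariant. This block has $\ell-1+x$ fixed points outside $S$, where $x$ is odd and $1\le x\le n<\ell$. Since $\ell$ divides every such $\binom{\ell-1+x}{\ell-1}$, it divides $\binom{f-b}{\ell-1}$. However, that number is congruent to $1$ modulo $\ell$.

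Let $F_0$ be the set of fixed points of an involution having as many as possible. It is $E$-invariant and has bounded size, so its pointwise stabilizer contains a subgroup $E_0$ of order $2^m=t-2$. By maximality, $E_0$ is semiregular outside $F_0$. Let $O$ be a regular $E_0$-orbit and let $x\notin O\cup F_0$.

For each of the $t-3$ involutions $g\in E_0$, the block through $O\cup\{x,gx\}$ is $g$-invariant. It has odd size, so it meets $F_0$. There are fewer than $2\ell$ blocks through the $t$-sets $O\cup\{x,y\}$, $y\in F_0$, and each contains at most $n$ of the points $gx$. Hence $t-3<2\ell n$, contrary to the choice of $t$. This proves (ii).\qed

\end{document}
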